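\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbb{M}}
\def\cN{\mathbf{N}}
\def\V{\mathrm{Var}}
\def\I{\mathbf{1}}
\def\D{\mathrm{d}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of non-hyperuniformity\\ for Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dereudre and Flimmel proved that a stationary marked Gibbs point process is not hyperuniform if its Papangelou intensity satisfies a moment condition and a short range condition. We obtain both versions of their theorem, in full generality, by inserting two test functions into one integration by parts formula. No factorial moment or pair correlation function is computed. A weighted variant of the argument shows that the moment condition can be deleted from the first version and that its exponent can be halved in the second.
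\end{abstract}

\section{Introduction}

A basic way to measure the order in a random point pattern is to count its points in a large window. A stationary point process $\Gamma$ in $\R^d$ is \textit{hyperuniform} if the number $N_\Lambda$ of its points in $\Lambda$ satisfies
\[
\frac{\V(N_\Lambda)}{|\Lambda|}\to 0\qquad\text{as }\Lambda\nearrow\R^d .
\]
The term comes from \cite{TS03}, and \cite{GL17,LR25} survey the mathematical theory. Physically, a hyperuniform system is incompressible, which one does not expect of a fluid with short range forces.

For Gibbs point processes, the forces are encoded in the Papangelou intensity $\lambda^*(x,\gamma)$, the rate at which a point appears at $x$ when the rest of the configuration is $\gamma$. Dereudre and Flimmel \cite{DF24} proved that $\V(N_\Lambda)\geq c|\Lambda|$ with $c>0$ as soon as $\lambda^*(0,\Gamma)$ has enough moments and the ratio $\lambda^*(0,\Gamma\cup\{y\})/\lambda^*(0,\Gamma)$ tends to $1$ integrably in $y$. For pair potentials, such bounds go back to Ginibre \cite{G67} and Ruelle \cite{R70}. The authors of \cite{XY15} use a different method for a class of processes dominated by a Poisson process.

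The proof in \cite{DF24} follows the scheme of Ginibre and Ruelle. One compares $N_\Lambda$ with $R_\Lambda=\int_\Lambda\lambda^*(x,\Gamma)\,\D x$ and evaluates the three moments $\E N_\Lambda^2$, $\E N_\Lambda R_\Lambda$ and $\E R_\Lambda^2$, with the help of the two-point Georgii--Nguyen--Zessin (GNZ) equation. These are substituted into the square of a linear combination of $N_\Lambda$ and $R_\Lambda$, the terms of order $|\Lambda|^2$ are cancelled, and the coefficient is tuned to the remainder. In \cite{DF24}, this remainder is split into three parts and estimated under each of two sets of assumptions. The most economical version of the scheme that we know is due to Frommer and Hanke \cite{FH26}, who apply it to linear statistics for superstable pair potentials. It also rests on the three moments and a tuned coefficient.

In this paper, none of the three moments is evaluated and there is no coefficient to tune. We imitate the classical proof of the Cram\'er--Rao inequality (see e.g.\ \cite[Appendix A]{CP22}). If $X$ has a regular density $e^{-H}$ on $\R$, then $\E[H'(X)F(X)]=\E F'(X)$, and the choices $F(t)=t-\E X$ and $F=H'$ give $\V(X)\geq 1/\E H''(X)$. For a Gibbs point process, the role of $H'$ is taken by $S=N_\Lambda-R_\Lambda$, and the one-point GNZ equation reads
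\begin{equation}\label{intro}
\E[S\,F(\Gamma)]=\E\int_\Lambda\lambda^*(y,\Gamma)\big(F(\Gamma\cup\{y\})-F(\Gamma)\big)\,\D y .
\end{equation}
For $F=N_\Lambda-\E N_\Lambda$, the right-hand side equals $\E N_\Lambda$. For $F=S$, the assumptions bound it by a multiple of $|\Lambda|$. The Cauchy--Schwarz inequality concludes.

The ingredients are known. The variable $S$ is the \textit{innovation} of spatial statistics \cite{BTMH05}, its variance is given in \cite{BMP08}, and \eqref{intro} is a standard integration by parts formula (see e.g.\ \cite{T17}). H\"older's inequality is used as in \cite{DF24}. Moreover, the variance inequality that we reach is the one produced by Ginibre's scheme with the best coefficient, so our contribution to the theorems of \cite{DF24} is a more direct derivation. This derivation also suggests replacing $S$ by another innovation. Doing so gives a stronger result, Theorem \ref{thm3}, which seems to be new.

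Section \ref{S2} fixes the setting and states the results. Section \ref{S3} compares the assumptions and Section \ref{S4} gives two examples. The proofs are in Section \ref{S5}. The whole proof of the theorems of \cite{DF24} is Section \ref{S51}, which needs only the definitions of Section \ref{S2}.

\tableofcontents

\section{Main results}\label{S2}

\subsection{Notation}

Let $\M$ be a complete separable metric space of marks with a finite non-zero Borel measure $\mu$. Marked points $\x=(x,m)$ lie in $E:=\R^d\times\M$, which carries the measure $\nu(\D\x):=\D x\,\mu(\D m)$. A configuration is a set $\gamma\subset E$ with finitely many points above every bounded subset of $\R^d$. The space $\cN$ of configurations has its usual $\sigma$-field, and a point process $\Gamma$ is a random element of $\cN$. It is stationary if its law is invariant under shifts of the positions.

Throughout, $\Lambda\subset\R^d$ is a bounded Borel set of volume $|\Lambda|>0$, and $N_\Lambda$ is the number of points in $\Lambda\times\M$. We set $\V(N_\Lambda)=\infty$ if $\E N_\Lambda^2=\infty$, and we write $t_+:=\max(t,0)$.

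\subsection{Gibbs point process}

\begin{defn}
A point process $\Gamma$ is a \textit{Gibbs point process} with \textit{Papangelou intensity} $\lambda^*$, a measurable map $E\times\cN\to[0,\infty)$, if
\begin{equation}\tag{GNZ}\label{GNZ}
\E\sum_{\x\in\Gamma}f(\x,\Gamma\setminus\{\x\})=\E\int_E f(\x,\Gamma)\,\lambda^*(\x,\Gamma)\,\nu(\D\x)
\end{equation}
for every measurable $f:E\times\cN\to[0,\infty]$.
\end{defn}

As in \cite{DF24}, the Papangelou intensity of a stationary process is taken to be invariant under simultaneous shifts of its two arguments. Dividing $\mu$ and multiplying $\lambda^*$ by $\mu(\M)$ affects neither \eqref{GNZ} nor any assumption below, so we suppose that $\mu(\M)=1$. We abbreviate
\[
\lambda_\x:=\lambda^*(\x,\Gamma),\qquad \lambda_\x^\y:=\lambda^*(\x,\Gamma\cup\{\y\}).
\]
The intensity of $\Gamma$ is $\rho:=\int_\M\E\lambda_{(0,m)}\,\mu(\D m)$. We always exclude the empty process, so that $\rho>0$.

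\begin{defn}[Repulsion]
The \textit{repulsion} exerted on $\x$ by $\y$ is
\[
\kappa_{\x,\y}:=\left(1-\lambda_\x^\y/\lambda_\x\right)_+\in[0,1],
\]
with $\kappa_{\x,\y}:=0$ if $\lambda_\x=0$. For $q\in(1,\infty]$ and $y\in\R^d$, we put
\[
w_q(y):=\big\|\kappa_{(0,m_1),(y,m_2)}\big\|_q\in[0,1],
\]
where $\|\cdot\|_q$ is the $L^q$ norm for the probability measure $\P\otimes\mu(\D m_1)\otimes\mu(\D m_2)$.
\end{defn}

\subsection{Main results}

The first two statements are Theorems 1 and 2 of \cite{DF24}. The conditions on ratios are needed only where the denominator is positive, so hard cores are allowed.

\begin{theo}\label{thm1}
Consider a stationary Gibbs point process $\Gamma$ such that
\begin{enumerate}
\item[(a1)] $\E\lambda_{(0,m)}^2<\infty$ for each $m\in\M$,
\item[(a2)] for some $\delta\geq0$ and some function $\phi$ integrable on $\R^d\setminus B(0,\delta)$,
\[
\left|1-\frac{\lambda^*(\x,\gamma\cup\{\y\})}{\lambda^*(\x,\gamma)}\right|\leq\phi(x-y)\qquad\text{whenever }\|x-y\|>\delta .
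\]
\end{enumerate}
Then $\V(N_\Lambda)\geq c|\Lambda|$ for all $\Lambda$, where $c>0$ is independent of $\Lambda$. Hence $\Gamma$ is not hyperuniform.
\end{theo}

\begin{theo}\label{thm2}
The same conclusion holds for a stationary Gibbs point process if, for some $\delta\geq0$ and some conjugate exponents $\alpha_1,\alpha_2\in(1,\infty)$,
\begin{enumerate}
\item[(A1)] $\displaystyle\int_\M\E\lambda_{(0,m)}^{2\alpha_1}\,\mu(\D m)<\infty$,
\item[(A2)] $\displaystyle\int_{\R^d\setminus B(0,\delta)}\left\|1-\frac{\lambda^*((0,m_1),\Gamma\cup\{(y,m_2)\})}{\lambda^*((0,m_1),\Gamma)}\right\|_{\alpha_2}\D y<\infty$.
\end{enumerate}
\end{theo}

\begin{rema}[Assumption (a1)]
The moments in (a1) need not be integrable with respect to the mark. This is the only reason for the sets $\M_k$ in our proof. Under (A1), or without marks, one could use all of $\M$ instead.
\end{rema}

The next statement is a by-product of the method. It is not used in the proof of the first two.

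\begin{theo}\label{thm3}
Consider a stationary Gibbs point process $\Gamma$ of finite intensity such that
\begin{equation}\tag{B}\label{B}
K:=\int_\M\int_E\E\big(\lambda_{(0,m)}-\lambda_{(0,m)}^\y\big)_+\,\nu(\D\y)\,\mu(\D m)<\infty .
\end{equation}
Then, for all $\Lambda$,
\[
\frac{\V(N_\Lambda)}{|\Lambda|}\geq\frac{\sigma^2}{1+2K},\qquad\text{where }\sigma:=\int_\M\E\sqrt{\lambda_{(0,m)}}\,\mu(\D m)>0 .
\]
\end{theo}

\begin{rema}[Poisson process]
If $\lambda^*$ is constant, then $K=0$ and $\sigma^2=\rho$, so the last bound is attained.
\end{rema}

\section{Conditions for (B)}\label{S3}

\begin{prop}\label{P1}
A stationary Gibbs point process of finite intensity satisfies \eqref{B} in each of the following cases:
\begin{enumerate}
\item[(i)] (a2) holds;
\item[(ii)] (A2) holds and $\int_\M\E\lambda_{(0,m)}^{\alpha_1}\,\mu(\D m)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(p,q)=(1,\infty)$ in case (i) and $(p,q)=(\alpha_1,\alpha_2)$ in case (ii). The function $w_q$ is bounded by $1$ and integrable outside a ball. Since $(\lambda_\x-\lambda_\x^\y)_+=\lambda_\x\kappa_{\x,\y}$, H\"older's inequality gives $K\leq\|\lambda_{(0,m_1)}\|_p\int_{\R^d}w_q(y)\,\D y<\infty$.
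\end{proof}

If $\rho=\infty$, then $\V(N_\Lambda)=\infty$. Therefore, by Theorem \ref{thm3}, Assumption (a1) can be deleted from Theorem \ref{thm1}, and the exponent $2\alpha_1$ in (A1) can be lowered to $\alpha_1$.

\section{Examples}\label{S4}

We do not discuss existence. The statements below apply to every non-empty stationary solution of \eqref{GNZ}.

\subsection{Pair potentials}

For an unmarked process with pair potential $\Phi$ at inverse temperature $\beta$, we have $\lambda^*(x,\gamma\cup\{y\})=e^{-\beta\Phi(x-y)}\lambda^*(x,\gamma)$. Thus $K=\rho\int(1-e^{-\beta\Phi(y)})_+\,\D y$, and Theorem \ref{thm3} yields the following.

\begin{coro}
If $\int_{\R^d}(1-e^{-\beta\Phi(y)})_+\,\D y<\infty$, then no stationary Gibbs point process with pair potential $\Phi$ is hyperuniform.
\end{coro}

The corresponding result in \cite{DF24} also assumes superstability and lower regularity, in order to derive (a1) from the estimates of \cite{R70}. These estimates are not needed here.

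\subsection{Widom--Rowlinson models}

Let the marks be radii, let $L(\gamma):=\bigcup_{(x,r)\in\gamma}B(x,r)$, and let
\[
\lambda^*((x,r),\gamma)=z\exp\{-\beta|B(x,r)\setminus L(\gamma)|\},\qquad z>0,\ \beta\geq0 .
\]
This function is bounded by $z$ and increasing in $\gamma$, so $K=0$. As one expects of an attractive model, Theorem \ref{thm3} applies whatever the law of the radii.

\section{Proofs of the main results}\label{S5}

In both proofs we assume that $\E N_\Lambda^2<\infty$, as otherwise there is nothing to show.

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{S51}

\begin{proof}
Let $(p,q)=(1,\infty)$ for Theorem \ref{thm1} and $(p,q)=(\alpha_1,\alpha_2)$ for Theorem \ref{thm2}. By (a1), resp.\ (A1), the sets $\M_k:=\{m:\E\lambda_{(0,m)}^{2p}\leq k^{2p}\}$ increase to a set of full measure. Fix $k$ such that $\rho_k:=\int_{\M_k}\E\lambda_{(0,m)}\,\mu(\D m)>0$. Put $A:=\Lambda\times\M_k$ and
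\[
S(\gamma):=\#(\gamma\cap A)-\int_A\lambda^*(\x,\gamma)\,\nu(\D\x).
\]
Both terms of $S(\Gamma)$ are square integrable. If $F(\Gamma)$ is square integrable too, then \eqref{GNZ}, applied to the positive and negative parts of $f(\y,\gamma)=\I_A(\y)F(\gamma\cup\{\y\})$, gives
\begin{equation}\label{IBP}
\E[S(\Gamma)F(\Gamma)]=\E\int_A\lambda_\y\big(F(\Gamma\cup\{\y\})-F(\Gamma)\big)\,\nu(\D\y),
\end{equation}
and all the integrals converge absolutely.

Adding a new point $\y\in A$ changes $N_\Lambda$ by $1$, and it changes $S$ by
\[
1+\int_A(\lambda_\x-\lambda_\x^\y)\,\nu(\D\x)\leq1+\int_A\lambda_\x\kappa_{\x,\y}\,\nu(\D\x).
\]
So \eqref{IBP} with $F=N_\Lambda-\E N_\Lambda$ and with $F=S$ yields
\begin{align*}
\E[S\,(N_\Lambda-\E N_\Lambda)]&=\rho_k|\Lambda|,\\
\E S^2&\leq\rho_k|\Lambda|+\int_{A^2}\E[\lambda_\x\lambda_\y\kappa_{\x,\y}]\,\D\nu^2
\leq\Big(\rho_k+k^2\int_{\R^d}w_q(y)\,\D y\Big)|\Lambda| .
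\end{align*}
The last step uses stationarity and H\"older's inequality for $\P\otimes\mu\otimes\mu$ with exponents $2p,2p,q$. The function $w_q$ is integrable, because it is bounded by $1$ and is integrable outside $B(0,\delta)$ by (a2), resp.\ (A2). By the Cauchy--Schwarz inequality, $(\rho_k|\Lambda|)^2\leq\V(N_\Lambda)\,\E S^2$. Hence
\[
\frac{\V(N_\Lambda)}{|\Lambda|}\geq\frac{\rho_k^2}{\rho_k+k^2\int_{\R^d}w_q(y)\,\D y}>0,
\]
and this constant does not depend on $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
For measurable $g\geq0$, we can evaluate $\E\sum_{\x\neq\y\in\Gamma}g(\x,\y,\Gamma\setminus\{\x,\y\})$ by applying \eqref{GNZ} to the two variables in either order. Comparing the results shows that
\begin{equation}\label{sym}
\lambda_\y\lambda_\x^\y=\lambda_\x\lambda_\y^\x\qquad\P\otimes\nu\otimes\nu\text{-almost everywhere.}
\end{equation}

Now let $A:=\Lambda\times\M$. We replace $S$ by the Pearson innovation $T:=U-V$ of \cite{BTMH05,BMP08}, where
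\[
U(\gamma):=\sum_{\x\in\gamma\cap A}\lambda^*(\x,\gamma\setminus\{\x\})^{-1/2},\qquad
V(\gamma):=\int_A\lambda^*(\x,\gamma)^{1/2}\,\nu(\D\x)
\]
and $0^{-1/2}:=0$. We have $\E V^2\leq\rho|\Lambda|^2<\infty$, and \eqref{GNZ} gives
\begin{equation}\label{UF}
\E[U F]=\E\int_A\sqrt{\lambda_\y}\,F(\Gamma\cup\{\y\})\,\nu(\D\y),\qquad F\geq0 .
\end{equation}
Take $F=U$. The term $\x=\y$ of the sum $U(\Gamma\cup\{\y\})$ contributes at most $|\Lambda|$. For the other terms we use \eqref{GNZ} and then \eqref{sym}:
\begin{align*}
\E U^2&\leq|\Lambda|+\E\int_{A^2}\lambda_\x\,(\lambda_\y^\x)^{1/2}(\lambda_\x^\y)^{-1/2}\,\D\nu^2\\
&\leq|\Lambda|+\E\int_{A^2}\sqrt{\lambda_\x\lambda_\y}\,\D\nu^2=|\Lambda|+\E V^2 .
\end{align*}
Thus $T$ is square integrable and $\E T^2\leq|\Lambda|+2(\E V^2-\E[UV])$. By \eqref{UF} with $F=V$ and the inequality $1-\sqrt r\leq(1-r)_+$,
\[
\E V^2-\E[UV]=\E\int_{A^2}\sqrt{\lambda_\y}\Big(\sqrt{\lambda_\x}-\sqrt{\lambda_\x^\y}\Big)\D\nu^2
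\leq\E\int_{A^2}\sqrt{\lambda_\x\lambda_\y}\,\kappa_{\x,\y}\,\D\nu^2 .
\]
Where $\lambda_\x\lambda_\y>0$, \eqref{sym} implies $\kappa_{\x,\y}=\kappa_{\y,\x}$. Hence, almost everywhere,
\[
2\sqrt{\lambda_\x\lambda_\y}\,\kappa_{\x,\y}\leq\lambda_\x\kappa_{\x,\y}+\lambda_\y\kappa_{\y,\x}
=(\lambda_\x-\lambda_\x^\y)_++(\lambda_\y-\lambda_\y^\x)_+ ,
\]
and stationarity gives $\E T^2\leq(1+2K)|\Lambda|$. Finally, \eqref{UF} with $F=1$ and $F=N_\Lambda$ shows that $\E[T(N_\Lambda-\E N_\Lambda)]=\E V=\sigma|\Lambda|$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP08} A.~Baddeley, J.~M{\o}ller and A.~G.~Pakes. Properties of residuals for spatial point processes. \textit{Ann. Inst. Statist. Math.} 60 (2008), 627--649.

\bibitem{BTMH05} A.~Baddeley, R.~Turner, J.~M{\o}ller and M.~Hazelton. Residual analysis for spatial point processes. \textit{J. R. Stat. Soc. Ser. B} 67 (2005), 617--666.

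\bibitem{CP22} S.~Chewi and A.-A.~Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. arXiv:2203.04954 (2022).

\bibitem{DF24} D.~Dereudre and D.~Flimmel. Non-hyperuniformity of Gibbs point processes with short-range interactions. \textit{J. Appl. Probab.} 61 (2024). Statements are quoted from the arXiv version.

\bibitem{FH26} F.~Frommer and M.~Hanke. (Non-)Hyperuniformity of second order statistics of point processes. arXiv:2607.00587 (2026).

\bibitem{GL17} S.~Ghosh and J.~L.~Lebowitz. Fluctuations, large deviations and rigidity in hyperuniform systems: a brief survey. \textit{Indian J. Pure Appl. Math.} 48 (2017), 609--631.

\bibitem{G67} J.~Ginibre. Rigorous lower bound on the compressibility of a classical system. \textit{Phys. Lett. A} 24 (1967), 223--224.

\bibitem{LR25} R.~Lachi\`eze-Rey. Hyperuniform random measures, transport and rigidity. arXiv:2510.18392 (2025).

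\bibitem{R70} D.~Ruelle. Superstable interactions in classical statistical mechanics. \textit{Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{TS03} S.~Torquato and F.~H.~Stillinger. Local density fluctuations, hyperuniformity, and order metrics. \textit{Phys. Rev. E} 68 (2003), 041113.

\bibitem{T17} G.~L.~Torrisi. Probability approximation of point processes with Papangelou conditional intensity. \textit{Bernoulli} 23 (2017), 2210--2256.

\bibitem{XY15} A.~Xia and J.~E.~Yukich. Normal approximation for statistics of Gibbsian input in geometric probability. \textit{Adv. in Appl. Probab.} 47 (2015), 934--972.

\end{thebibliography}

\end{document}
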